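\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp well-posedness for anisotropic non-local operators]
{A sharp well-posedness theory for anisotropic non-local operators with variable jump directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$
\dd X_t=A(t,X_{t-})\,\dd Z_t ,
$$
where the components of $Z$ are independent symmetric stable processes of different indices. The matrix $A$ is bounded, uniformly invertible, measurable in $t$ and $\gamma$-H\"older continuous in $x$. We prove that the solution is unique in law, is strong Feller and has a density whenever
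$$
\gamma>1-\alpha_{\min}/\alpha_{\max}.
$$
This exponent is sharp: for every pair $\alpha_{\min}<\alpha_{\max}$ and every smaller $\gamma>0$, uniqueness fails for an explicit matrix in dimension five. The positive result holds for general L\'evy noise and follows from a stability theorem for non-local Fokker--Planck equations. As applications, we treat independent arrays of subordinate Brownian motions and degenerate diffusions with jumps.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The link between the Laplacian and Brownian motion survives the introduction of variable coefficients. By the theorem of Stroock and Varadhan \cite{SV}, a bounded, continuous and uniformly elliptic diffusion matrix determines a unique Markov process, however its principal axes turn from point to point. This paper asks what remains of that statement when the noise has different orders in different directions.

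The model noise is $Z=(Z^1,\dots,Z^d)$, where the $Z^j$ are independent symmetric stable processes of indices $\alpha_j$. Motivated in part by diffusion tensor imaging, Choi, Kang and Park \cite{CKP} established an $L_q(L_p)$-theory for the generator of $Z$ and for more general anisotropic operators. In their setting the jumps follow fixed coordinate subspaces. If the directions depend on the position, one is led to
\begin{equation}\label{sde}
\dd X_t=A(t,X_{t-})\,\dd Z_t .
\end{equation}
Writing $A_j$ for the columns of $A$, the corresponding operator is
\begin{equation}\label{model}
\cL_tu(x)=\sum_{j=1}^d c_{\alpha_j}\,\mathrm{p.v.}\int_{\R}\big(u(x+hA_j(t,x))-u(x)\big)\frac{\dd h}{|h|^{1+\alpha_j}} .
\end{equation}
When all indices are equal, Bass and Chen \cite{BC} proved uniqueness in law for every bounded, continuous and non-degenerate $A(x)$. For different indices, uniqueness under natural assumptions and the Feller property are listed as open problems in the introduction of \cite{KKK}.

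The difficulty can be seen in two ways. Analytically, the symbols $\sum_j|A_j(t,x)\cdot\xi|^{\alpha_j}$ at two nearby points need not be comparable, even if $A$ is smooth. So the operators with frozen coefficients have no common domain that could replace the Sobolev spaces of \cite{CKP}. Probabilistically, freezing a $\gamma$-H\"older matrix for a time $t$ causes an error of size $t^{(1+\gamma)/\alpha_{\max}}$, while the noise spreads only over $t^{1/\alpha_{\min}}$ in its weakest direction. Freezing is therefore a good approximation only if
\begin{equation}\label{old}
\gamma>\frac{\alpha_{\max}}{\alpha_{\min}}-1 .
\end{equation}
No H\"older exponent satisfies this condition once $\alpha_{\max}\geq2\alpha_{\min}$.

We show that the threshold for well-posedness is instead
\begin{equation}\label{new}
\gamma>1-\frac{\alpha_{\min}}{\alpha_{\max}} ,
\end{equation}
which can be met for all indices. Under \eqref{new}, and with no regularity in time, \eqref{sde} has a unique weak solution. Its transition probabilities have densities and are H\"older continuous in the initial point with respect to total variation (Theorem \ref{main} and Corollary \ref{stable}). Below the threshold, uniqueness can fail (Theorem \ref{sharp}). In particular, the theorem of Bass and Chen is false for every pair of distinct indices.

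Condition \eqref{new} compares two rates. Two solutions at distance $r$, driven by the same noise, separate at rate at most $r^{-\alpha_{\max}(1-\gamma)}$. The noise erases structure of size $r$ at rate at least $r^{-\alpha_{\min}}$. Condition \eqref{new} says that the second effect wins.

To turn this into a proof, we choose one of two given solutions by tossing a coin and observe its position with an error of size $r$. We measure the information that the observation carries about the coin. A commutator estimate shows that this information can grow in time only by drawing on information stored at scales below $r$, and only at the first rate. It is dissipated at the second rate. This gives a differential inequality in the variable $r$, which forces the two laws to coincide. The argument uses no heat kernel bounds, singular integrals or a priori knowledge of densities. It applies to general L\'evy--It\^o operators (Theorem \ref{key}).

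We now describe the earlier work. Chaker \cite{Cha} proved uniqueness for different indices when $A$ is diagonal. For Lipschitz $A$, Kulczycki and Ryznar \cite{KR} obtained the strong Feller property when $\alpha_{\min}/\alpha_{\max}$ is above $2/3$. To our knowledge, the closest result is that of Kulczycki, Kulik and Ryznar \cite{KKR}. They construct a parametrix and prove uniqueness, the strong Feller property and a short-time expansion of the density. They assume \eqref{old} and H\"older continuity in time. Densities were also obtained by one-step approximation in \cite{DF,FJR}.

For stable noise of a single index $\beta<1$, the threshold $1-\beta$ for the H\"older exponent of a drift goes back to Tanaka, Tsuchiya and Watanabe \cite{TTW}; see also \cite{CZZ}. It is the case of \eqref{new} in which time plays the role of a noise of index one. The recent $L_p$-theories \cite{CKP26,DJK,DR} concern jump measures that are independent of $x$ or have a density with respect to a fixed measure. They do not cover \eqref{model}, whose jump measures at distinct points may be mutually singular.

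Several ingredients of our proof have precedents. Convex functionals of two solutions of a Fokker--Planck equation are used in \cite{BRS}, and commutator estimates for degenerate diffusions in \cite{LL}. Couplings of L\'evy measures enter the viscosity theory in \cite{GMS}. Differentiating an information functional with respect to the level of the observation noise is familiar from \cite{GSV}, and summing Hellinger-type errors over scales recalls \cite{JO}. Our counterexample realizes the Peano mechanism of \cite{TTW} without a drift.

Some questions remain open. We do not treat equality in \eqref{new}, so we do not recover the result of \cite{BC} for merely continuous $A$. We also do not determine the threshold for every individual vector of indices. For example, it may be lower when $d=2$.

We close this section with notation. We write $a\wedge b=\min\{a,b\}$, and $\mathcal F$ for the Fourier transform. Matrices carry the Hilbert--Schmidt norm, and $\|\mu\|$ is the total variation norm of a signed measure. The space $C_b^k$ consists of the functions with bounded continuous derivatives up to order $k$. The Besov space $B^{\kappa}_{1,\infty}$ is the usual one; it is contained in $L_1$ for $\kappa>0$. The positive constants $c$ and $C$ may change from line to line.

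\section{Settings and Main results}

\subsection{Settings}
We first fix the objects that appear in the statements.

$\bullet$ \textbf{L\'evy processes.}
A L\'evy process $Z$ in $\R^n$ with triplet $(b_0,Q,\nu)$ satisfies $\E e^{i\xi\cdot Z_t}=e^{-t\psi(\xi)}$, where
$$
\psi(\xi)=-ib_0\cdot\xi+\frac12\xi\cdot Q\xi+\int_{\R^n}\big(1-e^{i\xi\cdot z}+i\xi\cdot z\one_{|z|\le1}\big)\nu(\dd z).
$$
Every such exponent satisfies (see \cite[\S7]{BF})
\begin{equation}\label{subadd}
|\psi(\xi+\xi')|^{1/2}\le|\psi(\xi)|^{1/2}+|\psi(\xi')|^{1/2}.
\end{equation}
A real process is symmetric $\alpha$-stable, $\alpha\in(0,2]$, if $\psi(\xi)=|\xi|^\alpha$. Thus Brownian motion is included.

$\bullet$ \textbf{L\'evy--It\^o operators.}
Let $(E,\pi)$ be a $\sigma$-finite measure space and $E_0\subset E$ a measurable set. Let $b(t,x)\in\R^d$, $\sigma(t,x)\in\R^{d\times n}$ and $c(t,x,z)\in\R^d$ be measurable in $(t,x,z)\in[0,\infty)\times\R^d\times E$. For fixed $(t,x)$, define the translation invariant operator
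\begin{align*}
L_{t,x}u(y):={}&b\cdot\nabla u(y)+\frac12\operatorname{tr}\big(\sigma\sigma^TD^2u(y)\big)\\
&+\int_E\big(u(y+c)-u(y)-\one_{E_0}c\cdot\nabla u(y)\big)\pi(\dd z),
\end{align*}
where the coefficients are evaluated at $(t,x)$. Put $\cL_tu(x):=(L_{t,x}u)(x)$ and
$$
\Gamma_{t,x}u:=L_{t,x}(u^2)-2uL_{t,x}u=|\sigma^T\nabla u|^2+\int_E\big(u(\cdot+c)-u\big)^2\pi(\dd z).
$$
The generator of \eqref{sde} corresponds to
\begin{equation}\label{choice}
E=\R^n,\quad E_0=\{|z|\le1\},\quad\pi=\nu,\quad b=Ab_0,\quad\sigma=AQ^{1/2},\quad c=Az.
\end{equation}

$\bullet$ \textbf{The exponent of the difference.}
Given $t,x,x'$, write $\bar b:=b(t,x')-b(t,x)$, and define $\bar\sigma$ and $\bar c(z)$ in the same way. Set
$$
\Psi_{t,x,x'}(\xi):=-i\bar b\cdot\xi+\frac12|\bar\sigma^T\xi|^2+\int_E\big(1-e^{i\bar c\cdot\xi}+i\one_{E_0}\bar c\cdot\xi\big)\pi(\dd z).
$$
This is the exponent of the difference of the L\'evy processes generated by $L_{t,x'}$ and $L_{t,x}$, when both are driven by the same noise. In the case \eqref{choice},
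$$
\Psi_{t,x,x'}(\xi)=\psi\big((A(t,x')-A(t,x))^T\xi\big).
$$

$\bullet$ \textbf{Solutions.}
A weakly continuous family $(\mu_t)_{t\geq0}$ of probability measures \emph{solves the Fokker--Planck equation} if
\begin{equation}\label{fp}
\int f\,\dd\mu_t=\int f\,\dd\mu_0+\int_0^t\int\cL_sf\,\dd\mu_s\,\dd s,\qquad f\in C_c^\infty(\R^d),\ t>0.
\end{equation}
A probability measure on c\`adl\`ag paths \emph{solves the martingale problem} if $f(X_t)-\int_0^t\cL_sf(X_s)\dd s$ is a martingale for all such $f$. Its time marginals then solve \eqref{fp}. Other initial times are treated in the same way. Our coefficients will be bounded, so a cutoff argument extends both definitions to $f\in C_b^\infty$. For probability measures $\mu,\mu'$ we set
$$
\dist(\mu,\mu'):=\inf\big(\E[1\wedge|U-U'|^2]\big)^{1/2},
$$
where the infimum is over all couplings $(U,U')$ of $\mu$ and $\mu'$.

\subsection{Main results}
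Let $Z$ be a L\'evy process in $\R^n$, and let $A(t,x)$ be a Borel $d\times n$ matrix with columns $A_1,\dots,A_n$. The standard basis vectors are denoted by $e_j$.

\begin{assumption}\label{assZ}
There are $K\geq1$, $\alpha_j,\beta\in(0,2]$ and $\gamma_j\in(0,1]$ with the following properties.

$(i)$ For all $j$, $\tau\in\R$, $t\geq0$ and $x,x'\in\R^d$,
$$
|\psi(\tau e_j)|\le K(1+|\tau|)^{\alpha_j},\quad|A_j(t,x)|\le K,\quad|A_j(t,x)-A_j(t,x')|\le K|x-x'|^{\gamma_j}.
$$

$(ii)$ If $\xi=A(t,x)^Te$ for some $t$, $x$ and unit vector $e\in\R^d$, then
$$
\xi\cdot Q\xi+\int_{|z|\le\rho}(\xi\cdot z)^2\nu(\dd z)\geq K^{-1}\rho^{2-\beta},\qquad0<\rho\le1.
$$

$(iii)$ For every $j$, we have $\gamma_j>1-\beta/\alpha_j$.
\end{assumption}

\begin{remark}
The components of $Z$ need not be independent or symmetric, and $\nu$ need not have any scaling property or absolutely continuous part. A drift is included by adding the component $Z^j_t=t$, for which $\alpha_j=1$.
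\end{remark}

Our main result is the following.

\begin{theorem}\label{main}
Suppose that Assumption \ref{assZ} holds.

$(i)$ For every initial time $s$ and initial point $x$, equation \eqref{sde} has a weak solution, and it is unique in law. These solutions form a strong Markov family.

$(ii)$ Let $P_{s,t}(x,\cdot)$ be the law of the solution at time $t>s$. For every $\lambda\in(0,\beta)$ there is a constant $C$, independent of $s,t,x,x'$, such that
\begin{equation}\label{tv}
\|P_{s,t}(x,\cdot)-P_{s,t}(x',\cdot)\|\le C\left(\frac{|x-x'|^\lambda}{(t-s)\wedge1}\right)^{1/2}.
\end{equation}

$(iii)$ Each $P_{s,t}(x,\cdot)$ has a density. For some $\kappa>0$, its norm in $B^\kappa_{1,\infty}$ is at most $C((t-s)\wedge1)^{-1/2}$.
\end{theorem}

\begin{corollary}\label{stable}
Let $Z^1,\dots,Z^d$ be independent symmetric stable processes of indices $\alpha_j\in(0,2]$. Suppose that $A$ and $A^{-1}$ are bounded, and that $A_j$ is $\gamma_j$-H\"older continuous in $x$, uniformly in $t$, with
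$$
\gamma_j>1-\alpha_{\min}/\alpha_j,\qquad j=1,\dots,d.
$$
Then the conclusions of Theorem \ref{main} hold with $\beta=\alpha_{\min}$.
\end{corollary}

\begin{proof}
The left-hand side in Assumption \ref{assZ} $(ii)$ equals $\sum_jc_j\xi_j^2\rho^{2-\alpha_j}$ with $c_j>0$. This is at least $c|\xi|^2\rho^{2-\alpha_{\min}}$, and $|\xi|$ is bounded from below.
\end{proof}

The exponent cannot be lowered.

\begin{theorem}\label{sharp}
Let $0<\beta<\alpha\le2$ and $0<\gamma<1-\beta/\alpha$. Let $Z$ have five independent symmetric stable components, of indices $\alpha,\beta,\beta,\beta,\beta$. There is a $\gamma$-H\"older continuous map $A:\R^5\to\R^{5\times5}$, with $A$ and $A^{-1}$ bounded, such that \eqref{sde} has two weak solutions that start from $0$ and have different laws. Only the first column of $A$ is non-constant.
\end{theorem}

Adding independent coordinates gives examples in every dimension $d\geq5$. Theorem \ref{sharp} is proved in Section \ref{secsharp}.

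Theorem \ref{main} rests on a result about Fokker--Planck equations, for which we make the following assumption.

\begin{assumption}\label{assL}
There are $K\geq1$ and $0\le\beta_0<\beta\le2$ such that, for all $t,x,x'$,
\begin{gather}
|b(t,x)|+|\sigma(t,x)|^2+\int_{E_0}|c(t,x,z)|^2\pi(\dd z)+\pi(E\setminus E_0)\le K,\label{bounded}\\
|\Psi_{t,x,x'}(\xi)|\le K(1+|\xi|)^{\beta_0}\qquad\text{whenever }|\xi|\,|x-x'|\le1,\label{holder}
\end{gather}
and, for all unit vectors $e$ and all $\rho\in(0,1]$,
\begin{equation}\label{nondeg}
|\sigma(t,x)^Te|^2+\int_{|c(t,x,z)|\le\rho}\big(c(t,x,z)\cdot e\big)^2\pi(\dd z)\geq K^{-1}\rho^{2-\beta}.
\end{equation}
\end{assumption}

\begin{theorem}\label{key}
Suppose that Assumption \ref{assL} holds.

$(i)$ For every $\lambda\in(0,\beta)$, any two solutions $\mu^+,\mu^-$ of \eqref{fp} satisfy
$$
\int_0^1\|\mu^+_t-\mu^-_t\|^2\,\dd t\le C(d,K,\beta,\beta_0,\lambda)\dist(\mu_0^+,\mu_0^-)^\lambda .
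$$
In particular, \eqref{fp} has at most one solution with a given initial value.

$(ii)$ Let $\kappa=(\beta-\beta_0)/10$. Every solution of \eqref{fp} satisfies
$$
\|\mu_t\|_{B^\kappa_{1,\infty}}\le C(d,K,\beta,\beta_0)\,(t\wedge1)^{-1/2},\qquad t>0.
$$
\end{theorem}

Theorem \ref{key} is proved in Section \ref{seckey}. We use it now to prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Verification of Assumption \ref{assL}.}
Take the coefficients \eqref{choice}. Then \eqref{bounded} is clear. Let $K':=1\vee\sup|A|$. Since $|z|\le\rho/K'$ implies $|Az|\le\rho$, condition \eqref{nondeg} follows from Assumption \ref{assZ} $(ii)$. If $|\xi||x-x'|\le1$, then
$$
|(A_j(t,x')-A_j(t,x))\cdot\xi|\le K|\xi|^{1-\gamma_j}.
$$
By \eqref{subadd}, this gives \eqref{holder} with $\beta_0:=\max_j\alpha_j(1-\gamma_j)$. Assumption \ref{assZ} $(iii)$ says exactly that $\beta_0<\beta$.

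\textbf{Existence.}
This part is standard. Mollifying in $x$ gives uniformly bounded matrices $A^k$, Lipschitz in $x$, that converge uniformly to $A$. The corresponding strong solutions are tight by Aldous' criterion \cite[Theorem VI.4.5]{JS}. For $f\in C_c^\infty$, their generators applied to $f$ converge uniformly to $\cL_tf$. Since $\cL_tf(x)$ is bounded and continuous in $x$, the functional $\int_s^t\cL_\tau f(X_\tau)\dd\tau$ is continuous on the Skorokhod space. Hence every limit law solves the martingale problem. Solutions of the martingale problem are exactly the laws of weak solutions of \eqref{sde}, by \cite{Kur} applied to the space-time process.

\textbf{Uniqueness and estimates.}
Assumption \ref{assL} is invariant under shifts of time. By Theorem \ref{key} $(i)$, the time marginals of a solution of the martingale problem are determined by the initial time and the initial law. This property implies uniqueness of the law and the strong Markov property \cite[Theorem 4.4.2]{EK}.

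By the Markov property, the left-hand side of \eqref{tv} is non-increasing in $t$. So \eqref{tv} follows from Theorem \ref{key} $(i)$, and the last assertion follows from Theorem \ref{key} $(ii)$.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{seckey}

Throughout this section Assumption \ref{assL} holds. We fix
$$
0<\eps\le\frac{\beta-\beta_0}5,\qquad\theta:=\eps^2,
$$
and an integer $N$ with $2N>d+2/\theta$. Constants depend only on $d,K,\beta,\beta_0,\eps$. The scale $r$ always belongs to $(0,1]$, and we omit $t$ from the notation when it is fixed.

Let $\eta(y):=c_N(1+|y|^2)^{-N}$ be normalized to have integral one, and put $\eta_r(y):=r^{-d}\eta(y/r)$. Then
\begin{equation}\label{eta}
|\partial_r\eta_r|\le Cr^{-1}\eta_r,\qquad\eta_r(y+y')\le C(1+|y'|/r)^{2N}\eta_r(y).
\end{equation}
We call a positive $C^2$ function $q$ \emph{$r$-flat} if
$$
|\nabla q|\le Cr^{-1}q,\qquad|D^2q|\le Cr^{-2}q .
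$$
Translates of $\eta_r$ are $r$-flat, and so are their mixtures. Products and quotients of $r$-flat functions are $r$-flat, with a larger constant. An $r$-flat function satisfies $q(y+y')\le Cq(y)$ for $|y'|\le r$.

\subsection{Estimation of the commutator}
For fixed $t,x,x'$, define
$$
\ell_r:=\bar b+\int_E\bar c\,\big(\one_{|\bar c|\le r}-\one_{E_0}\big)\pi(\dd z),
$$
which is finite by \eqref{bounded}, and
$$
\omega_r(x,x'):=\frac{|\ell_r|}r+\frac{|\bar\sigma|^2}{r^2}+\int_E\Big(1\wedge\frac{|\bar c|^2}{r^2}\Big)\pi(\dd z).
$$

\begin{lemma}\label{lemomega}
For all $x,x'$, we have $\omega_r(x,x')\le Cr^{-\beta_0}(1+|x-x'|/r)^2$.
\end{lemma}

\begin{proof}
Let $\Psi=\Psi_{t,x,x'}$, and let $j$ be the least positive integer with $j\geq|x-x'|/r$. For $|\xi|\le1/r$, \eqref{subadd} and \eqref{holder} give
$$
|\Psi(\xi)|\le j^2|\Psi(\xi/j)|\le Cj^2r^{-\beta_0}.
$$
Averaging $\operatorname{Re}\Psi$ over the ball $|\xi|\le1/r$ bounds the last two terms of $\omega_r$ by $Cj^2r^{-\beta_0}$. For the first term, note that
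$$
\operatorname{Im}\Psi(\xi)=-\ell_r\cdot\xi-\int_E\big(\sin(\bar c\cdot\xi)-\bar c\cdot\xi\,\one_{|\bar c|\le r}\big)\pi(\dd z),
$$
and that the integrand is at most $1\wedge(|\bar c|^2/r^2)$ in absolute value when $|\xi|\le1/r$.
\end{proof}

The next lemma avoids any comparison of the two symbols. Its right-hand side involves only the energies of the two frozen operators and the size of their difference at scale $r$.

\begin{lemma}\label{lemcomm}
Let $q\in L_1$ be $r$-flat, $u\in C_b^2$ and $k\in\R$. With $\omega=\omega_r(x,x')$,
$$
\left|\int q\,(L_{x'}-L_x)u\,\dd y\right|\le C\int q\Big(\omega^{1/2}(\Gamma_xu+\Gamma_{x'}u)^{1/2}+\omega\,|u-k|\Big)\dd y .
$$
\end{lemma}

\begin{proof}
Primes denote coefficients evaluated at $x'$, and $\sigma_l$ is the $l$-th column of $\sigma$. We have
\begin{align*}
(L_{x'}-L_x)u={}&\ell_r\cdot\nabla u+\frac12\sum_l(\bar\sigma_l\cdot\nabla)\big((\sigma_l+\sigma_l')\cdot\nabla u\big)\\
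&+\int_{|\bar c|>r}\big(u(y+c')-u(y+c)\big)\pi(\dd z)\\
&+\int_{|\bar c|\le r}\big(u(y+c')-u(y+c)-\bar c\cdot\nabla u(y)\big)\pi(\dd z)\\
=:{}&I_1+I_2+I_3+I_4 .
\end{align*}
One integration by parts gives
$$
\left|\int qI_1\right|\le C\frac{|\ell_r|}r\int q\,|u-k|,\qquad
\left|\int qI_2\right|\le C\frac{|\bar\sigma|}r\int q\big(|\sigma^T\nabla u|+|\sigma'^T\nabla u|\big).
$$
In $I_3$ we add and subtract $u(y)$. Since $\pi(|\bar c|>r)\le\omega$, the Cauchy--Schwarz inequality yields
$$
|I_3|\le\omega^{1/2}\big((\Gamma_xu)^{1/2}+(\Gamma_{x'}u)^{1/2}\big).
$$

For $I_4$, fix $z$ with $|\bar c|\le r$ and put $J(y):=u(y+c)-u(y)$. The integrand equals
$$
\big[J(y+\bar c)-J(y)\big]+\big[u(y+\bar c)-u(y)-\bar c\cdot\nabla u(y)\big].
$$
Its integral against $q$ is therefore
$$
\int J(y)\big[q(y-\bar c)-q(y)\big]\dd y+\int(u(y)-k)\big[q(y-\bar c)-q(y)+\bar c\cdot\nabla q(y)\big]\dd y .
$$
Because $q$ is $r$-flat, this is bounded in absolute value by
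$$
C\int q\Big(\frac{|\bar c|}r|J|+\frac{|\bar c|^2}{r^2}|u-k|\Big)\dd y .
$$
Integrate in $z$ and apply the Cauchy--Schwarz inequality to the first term. Fubini's theorem is justified by \eqref{bounded} and $u\in C_b^2$. The lemma is proved.
\end{proof}

\subsection{Estimation of the information at a fixed scale}
Let $\mu^+,\mu^-$ solve \eqref{fp}, and let $w\in\R^d$ satisfy $|w|\le r$. We will take $w=0$ for part $(i)$ of Theorem \ref{key}, and $\mu^+=\mu^-$ with $|w|=r$ for part $(ii)$.

Define a probability measure $m_t$ on $\R^d\times\R^d$ and a function $g_t$ with $|g_t|\le1$ by
$$
m_t:=\tfrac12\big(\mu_t^+\otimes\delta_w+\mu_t^-\otimes\delta_{-w}\big),\qquad
g_tm_t:=\tfrac12\big(\mu_t^+\otimes\delta_w-\mu_t^-\otimes\delta_{-w}\big).
$$
For $\zeta=(x,s)\in\R^d\times\R^d$, put $k_\zeta(y):=\eta_r(y-x-s)$, and set
$$
M(y):=\int k_\zeta(y)\,m(\dd\zeta),\qquad u(y):=\frac1{M(y)}\int g(\zeta)k_\zeta(y)\,m(\dd\zeta).
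$$
The functions $M$ and
$$
q_{\zeta,\zeta'}:=k_\zeta k_{\zeta'}/M
$$
are $r$-flat, with constants independent of $\zeta$, $\zeta'$ and $m$. By \eqref{eta}, $k_{\zeta'}/M$ is bounded for each fixed $\zeta'$, so $q_{\zeta,\zeta'}\in L_1$.

Let $(\Xi,\Xi',Y)$ have the probability law
$$
m(\dd\zeta)\,m(\dd\zeta')\,q_{\zeta,\zeta'}(y)\,\dd y .
$$
Write $\Xi=(X,S)$, $G:=g(\Xi)$ and $W:=(Y-X-S)/r$, and use primes for the same quantities built from $\Xi'$. The following facts are immediate from the definition.
\begin{itemize}
\item $\Xi$ has law $m$, and $W$ has density $\eta$ and is independent of $\Xi$.
\item $Y$ has density $M$.
\item Given $Y$, the variables $\Xi$ and $\Xi'$ are independent and identically distributed.
\item $u(Y)=\E[G\mid Y]$.
\end{itemize}
We study the three quantities
\begin{gather*}
H(t,r):=\E\,u(Y)^2,\qquad\mathcal D(t,r):=\E\,\Gamma_Xu(Y),\\
V(t,r):=\E(G-u(Y))^2=\tfrac12\E(G-G')^2=\E G^2-H(t,r).
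\end{gather*}
Both $H$ and $V$ take values in $[0,1]$. When $w=0$, $H$ measures how well the two solutions can be told apart at resolution $r$, and $V$ measures the remaining information at finer scales.

We record two bounds. Since $\E|W|^{2/\theta}<\infty$, H\"older's inequality gives, for every random variable $\Theta$ with $|\Theta|\le2$,
\begin{equation}\label{moment}
\E\big[(1+|W|+|W'|)^2\Theta^2\big]\le C(\E\Theta^2)^{1-\theta}.
\end{equation}
Next, we have
$$
u(y')-u(y)=\int(g(\zeta)-u(y))\frac{k_\zeta(y')}{M(y')}\,m(\dd\zeta).
$$
Differentiating in $y'$ at $y'=y$, and using that $k_\zeta/M$ is $r$-flat, we obtain
\begin{equation}\label{deriv}
|D^ju(y)|\le Cr^{-j}\,\E\big[|G-u(Y)|\bigm|Y=y\big],\qquad j=1,2.
\end{equation}
In particular, $u\in C_b^2$.

\begin{lemma}\label{lemtime}
The function $t\mapsto H(t,r)$ is absolutely continuous, and for almost every $t$,
$$
\partial_tH+\tfrac12\mathcal D\le Cr^{-\beta_0}V^{1-\theta}.
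$$
\end{lemma}

\begin{proof}
\textbf{Step 1.} We compute $\partial_tH$. Let $R_\zeta(y)$ be the result of applying $\cL_t$ to the function $x\mapsto\eta_r(y-x-s)$. By \eqref{fp}, for each $y$ the functions $M$ and $uM$ are Lipschitz in $t$, with
$$
\partial_tM=\int R_\zeta\,m(\dd\zeta),\qquad\partial_t(uM)=\int g(\zeta)R_\zeta\,m(\dd\zeta).
$$
Since $M>0$, the chain rule gives $\partial_t(u^2M)=2u\,\partial_t(uM)-u^2\partial_tM$.

By \eqref{bounded}, $\|R_\zeta\|_{L_1}$ is bounded uniformly in $t$ and $\zeta$ for fixed $r$, so we may integrate this identity in $y$. Moreover, $\int fR_\zeta\,\dd y=\int k_\zeta\,L_xf\,\dd y$ for $f\in C_b^2$. Hence
$$
\partial_tH=\E\big[2G\,L_Xu(Y)-L_X(u^2)(Y)\big]=-\mathcal D+2\E\big[(G-u(Y))L_Xu(Y)\big].
$$

\textbf{Step 2.} We estimate the last term, which we call $I$. Since $\E[G'\mid\Xi,Y]=u(Y)$, and since $\Xi$ and $\Xi'$ can be exchanged,
$$
I=2\E\big[(G-G')L_Xu(Y)\big]=\E\big[(G-G')(L_X-L_{X'})u(Y)\big].
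$$
The factor $G-G'$ does not depend on $Y$. For fixed $\zeta,\zeta'$, we apply Lemma \ref{lemcomm} with $q=q_{\zeta,\zeta'}$ and $k=g(\zeta)$. Writing $\omega=\omega_r(X,X')$, we obtain
\begin{align*}
|I|&\le C\,\E\Big[|G-G'|\Big(\omega^{1/2}\big(\Gamma_Xu(Y)+\Gamma_{X'}u(Y)\big)^{1/2}+\omega\,|u(Y)-G|\Big)\Big]\\
&\le\tfrac12\mathcal D+C\,\E\Big[\omega\big((G-G')^2+(u(Y)-G)^2\big)\Big].
\end{align*}
Finally, $|X-X'|\le r(2+|W|+|W'|)$. By Lemma \ref{lemomega} and \eqref{moment}, the last term is at most $Cr^{-\beta_0}V^{1-\theta}$. The lemma is proved.
\end{proof}

The non-degeneracy condition \eqref{nondeg} is used only in the next lemma.

\begin{lemma}\label{lemgrad}
We have
$$
r^2\,\E|\nabla u(Y)|^2\le C\big(r^{\beta-2\eps}\mathcal D+r^{2\eps}V\big).
$$
\end{lemma}

\begin{proof}
Let $\chi$ be a real Schwartz function with integral one whose Fourier transform is supported in the unit ball. Put
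$$
\rho:=r^{1+\eps},\qquad\chi_\rho:=\rho^{-d}\chi(\cdot/\rho),\qquad u^\rho:=\chi_\rho*u,
$$
and $\Lambda(y):=\rho^{-d}(1+|y|/\rho)^{-2N-d-1}$. Since $\rho\le r$, \eqref{eta} gives $\Lambda*k_\zeta\le Ck_\zeta$.

\textbf{Step 1.} We estimate $\nabla u^\rho$. For $|h|\le\rho$, define $\chi^h$ by
$$
\mathcal F\chi^h(\xi):=\mathcal F\chi(\rho\xi)\,\frac{ih\cdot\xi}{e^{ih\cdot\xi}-1}.
$$
The function $\tau/(e^{i\tau}-1)$ is smooth on $[-1,1]$, so $|\chi^h|\le C\Lambda$ uniformly in $h$. By construction,
$$
h\cdot\nabla u^\rho=\chi^h*\big(u(\cdot+h)-u\big).
$$
The Cauchy--Schwarz inequality now gives
$$
(h\cdot\nabla u^\rho)^2\le C\Lambda*\big(u(\cdot+h)-u\big)^2,\qquad|\sigma^T\nabla u^\rho|^2\le C\Lambda*|\sigma^T\nabla u|^2,
$$
where $\sigma=\sigma(t,x)$ and $x$ is fixed. Take $h=c(t,x,z)$, integrate over $\{|c|\le\rho\}$, and apply \eqref{nondeg} in the direction of $\nabla u^\rho(y)$. We get
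$$
\rho^{2-\beta}|\nabla u^\rho(y)|^2\le C(\Lambda*\Gamma_xu)(y)\qquad\text{for all }x,y.
$$
Integration against $k_\zeta(y)\,\dd y\,m(\dd\zeta)$ yields
$$
\E|\nabla u^\rho(Y)|^2\le C\rho^{\beta-2}\mathcal D .
$$

\textbf{Step 2.} We estimate the remainder. By the fundamental theorem of calculus,
$$
|\nabla u(y)-\nabla u^\rho(y)|^2\le C\int|\chi_\rho(y')|\,|y'|^2\int_0^1|D^2u(y-\tau y')|^2\dd\tau\,\dd y'.
$$
By \eqref{eta}, $M(y+\tau y')\le C(1+|y'|/\rho)^{2N}M(y)$. Together with \eqref{deriv}, this gives
$$
\E|\nabla u(Y)-\nabla u^\rho(Y)|^2\le C\rho^2\,\E|D^2u(Y)|^2\le C\rho^2r^{-4}V .
$$
The lemma follows because $r^2\rho^{\beta-2}\le r^{\beta-2\eps}$ and $\rho^2r^{-2}=r^{2\eps}$.
\end{proof}

\subsection{Passage between scales}
When $w=0$, the objects $m$ and $g$ do not depend on $r$, and we can differentiate with respect to the scale.

\begin{lemma}\label{lemscale}
Let $w=0$ and fix $t$. Then $V(t,r)\to0$ as $r\to0$, the function $V(t,\cdot)$ is $C^1$, and
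$$
|\partial_rV|\le CV^{(1-\theta)/2}\big(\E|\nabla u(Y)|^2\big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Regard $m$ and $g$ as defined on $\R^d$. Since $u(Y)=\E[G\mid Y]$, every bounded continuous $f$ satisfies
$$
V\le\E\big(g(X)-f(X+rW)\big)^2\longrightarrow\int(g-f)^2\dd m\qquad\text{as }r\to0.
$$
The limit can be made arbitrarily small, which proves the first claim.

We have $\partial_r\eta_r(y)=-\operatorname{div}\big(r^{-1}y\,\eta_r(y)\big)$. By \eqref{eta}, we may differentiate $H=\int(uM)^2/M\,\dd y$ under the integral sign. As in Step 1 of Lemma \ref{lemtime}, and after an integration by parts,
\begin{align*}
-\partial_rV=\partial_rH&=\iint\big(2g(x)u(y)-u(y)^2\big)\partial_r\eta_r(y-x)\,\dd y\,m(\dd x)\\
&=2\E\big[(G-u(Y))\,W\cdot\nabla u(Y)\big].
\end{align*}
It remains to apply the Cauchy--Schwarz inequality and \eqref{moment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
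\textbf{Step 1.} We prove $(i)$. Take $w=0$, and let $\delta\in(0,1]$ be any number with $\delta\geq\dist(\mu_0^+,\mu_0^-)$. Put
$$
a:=\delta^{\beta-4\eps}\le1,\qquad v(r):=\int_0^1V(t,r)\,\dd t\le1 .
$$

We first bound $H(0,r)$. The function $(h,M)\mapsto h^2/M$ is convex. So for every coupling $(U,U')$ of the initial laws,
$$
H(0,r)\le\E\int\frac{(\eta_r(y-U)-\eta_r(y-U'))^2}{2(\eta_r(y-U)+\eta_r(y-U'))}\,\dd y\le C\,\E\Big[1\wedge\frac{|U-U'|^2}{r^2}\Big].
$$
The last inequality holds because $\eta_r$ is $r$-flat. Since $0<\beta-4\eps\le2$, it follows that
$$
H(0,r)\le C\big(1\wedge\delta^2r^{-2}\big)\le Ca\,r^{4\eps-\beta}.
$$
Lemma \ref{lemtime} and Jensen's inequality then give
\begin{equation}\label{energy}
\sup_{t\le1}H(t,r)+\int_0^1\mathcal D(t,r)\,\dd t\le Ca\,r^{4\eps-\beta}+Cr^{-\beta_0}v(r)^{1-\theta}.
\end{equation}
We insert \eqref{energy} into Lemma \ref{lemgrad} and use $\beta-\beta_0\geq4\eps$. This yields
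$$
\int_0^1r^2\,\E|\nabla u(Y)|^2\dd t\le Cr^{2\eps}\big(a+v^{1-\theta}+v\big)\le Cr^{2\eps}(v+a)^{1-\theta}.
$$

By Lemma \ref{lemscale} and \eqref{deriv}, $v$ is locally Lipschitz on $(0,1]$ and $v(0+)=0$. Lemma \ref{lemscale} and the Cauchy--Schwarz inequality in $t$ give
$$
r\,|v'(r)|\le Cr^\eps\,(v(r)+a)^{1-\theta}.
$$
Since $r^{\eps-1}$ is integrable at zero, we conclude that
$$
(v(r)+a)^\theta\le a^\theta+Cr^\eps .
$$

Now choose $r=a^\eps$. Then $r^\eps=a^\theta$, so $v(r)\le Ca$. By \eqref{energy} and $\beta_0<\beta\le2$,
$$
\sup_{t\le1}H(t,r)\le Ca^{1-\theta-2\eps}\le Ca^{1-3\eps}.
$$
Finally,
$$
\|\mu_t^+-\mu_t^-\|^2=4(\E|G|)^2\le4\E G^2=4(H+V).
$$
Therefore
$$
\int_0^1\|\mu_t^+-\mu_t^-\|^2\dd t\le C\delta^{(\beta-4\eps)(1-3\eps)}.
$$
Choose $\eps$ so small that the exponent is at least $\lambda$, and let $\delta$ decrease to $\dist(\mu_0^+,\mu_0^-)$. This proves the estimate. If the initial laws coincide, then $\mu_t^+=\mu_t^-$ on $[0,1]$ by weak continuity, and for all $t$ by iteration.

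\textbf{Step 2.} We prove $(ii)$. By a shift of time, it suffices to consider $\mu_T$ with $T\in(0,1]$. Take $\eps=(\beta-\beta_0)/5$, $\mu^+=\mu^-=\mu$ and $w=re_l$. With $p:=\eta_r*\mu_t$,
$$
M(y)=\tfrac12\big(p(y-w)+p(y+w)\big),\qquad(uM)(y)=\tfrac12\big(p(y-w)-p(y+w)\big).
$$
Since $p$ is $r$-flat,
$$
H=\int u\,(uM)\,\dd y=\frac12\int p(y)\big(u(y+w)-u(y-w)\big)\dd y\le Cr\,\E|\nabla u(Y)| .
$$
As $V\le1$, Lemmas \ref{lemtime} and \ref{lemgrad} give
\begin{equation}\label{two}
\partial_tH+\tfrac12\mathcal D\le Cr^{-\beta_0},\qquad H^2\le C\big(r^{\beta-2\eps}\mathcal D+r^{2\eps}\big).
\end{equation}

Let $\tau:=r^{\beta-4\eps}$, so that $r^{-\beta_0}\tau=r^\eps$. Suppose first that $\tau\le T$. The first inequality in \eqref{two} shows that
$$
\int_{T-\tau}^T\mathcal D\,\dd t\le C,\qquad H(T,r)\le H(t,r)+Cr^\eps\quad\text{for }t\in[T-\tau,T].
$$
The second shows that the mean of $H^2$ over $[T-\tau,T]$ is at most $Cr^{2\eps}$. Hence $H(T,r)\le Cr^\eps$. If $\tau>T$, then $H(T,r)\le1\le\tau/T\le r^\eps/T$. Since $\|uM\|_{L_1}\le H^{1/2}$, in both cases
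\begin{equation}\label{shift}
\big\|(\eta_r*\mu_T)(\cdot-re_l)-(\eta_r*\mu_T)(\cdot+re_l)\big\|_{L_1}\le Cr^{\eps/2}T^{-1/2}.
\end{equation}

Let $\varphi$ be a Littlewood--Paley function with $\mathcal F\varphi$ supported in $\{1/4\le|\xi|\le1\}$. The function $\eta$ is a scale mixture of Gaussians, so $\mathcal F\eta$ is positive and is smooth away from the origin. Thus
$$
\mathcal F\varphi(\xi)=\sum_{l=1}^df_l(\xi)\,\mathcal F\eta(\xi)\sin\xi_l,\qquad
f_l(\xi):=\frac{\mathcal F\varphi(\xi)\sin\xi_l}{\mathcal F\eta(\xi)\sum_i\sin^2\xi_i}\in C_c^\infty .
$$
By scaling, Young's inequality and \eqref{shift},
$$
\big\|r^{-d}\varphi(\cdot/r)*\mu_T\big\|_{L_1}\le Cr^{\eps/2}T^{-1/2},\qquad0<r\le1 .
$$
The low-frequency part is bounded because $\mu_T$ has mass one. Since $\kappa=\eps/2$, the theorem is proved.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{secsharp}

Write the points of $\R^5$ as $(x_0,w)$, where $w=(w_1,w_2)\in\mathbb C^2=\R^4$. Define
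$$
U(w):=iw\,\big(|w|^{\gamma-1}\wedge|w|^{-1}\big),\quad U(0):=0,\qquad
A(x_0,w):=\begin{pmatrix}1&0\\U(w)&I_4\end{pmatrix}.
$$
Then $|U(w)|=|w|^\gamma\wedge1$, the map $A$ is $\gamma$-H\"older continuous, and both $A$ and $A^{-1}$ are bounded. In this section $W_t$ denotes the $w$-component of a solution of \eqref{sde}.

On functions of $w$, the generator is $\cL=\mathcal A+\mathcal B$. Here $\mathcal Af(w)$ is the one-dimensional $\alpha$-stable generator applied to $h\mapsto f(w+hU(w))$ at $h=0$, and
$$
\mathcal B=-\sum_{j=1}^4(-\partial_j^2)^{\beta/2}.
$$
The point $w+hU(w)$ is a complex multiple of $w$, and
\begin{equation}\label{pyth}
|w+hU(w)|^2=|w|^2+h^2|U(w)|^2 .
\end{equation}
So the strong noise drives $W$ away from the origin and keeps it on its complex line. We show that the weak noise acts too slowly to make $W$ forget that line.

We need one elementary bound. Put $\langle w\rangle:=(1+|w|^2)^{1/2}$, and let $0\le p<\beta$. Then
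\begin{equation}\label{Bbound}
|D^jf|\le C\langle w\rangle^{p-j}\ \ (j=0,1,2)\qquad\Longrightarrow\qquad|\mathcal Bf|\le C\langle w\rangle^{p-\beta}.
\end{equation}
To see this, split each integral in $\mathcal Bf$ at $|h|=\langle w\rangle/2$, and use Taylor's formula on the inner part.

Since $\alpha(1-\gamma)>\beta$, we can fix $p\in(0,\beta\wedge1)$ such that
$$
q:=\alpha(1-\gamma)-p>\beta .
$$

\begin{lemma}\label{lemocc}
There is a constant $C$ such that every solution with $|W_0|\le1$ satisfies
$$
\E\int_0^1|W_t|^{-q}\,\dd t\le C .
$$
In particular, it spends zero time in $\{w=0\}$ during $[0,1]$.
\end{lemma}

\begin{proof}
For $\eps\in(0,1]$, let $\varrho:=(\eps^2+|w|^2)^{1/2}$ and $\Phi_\eps:=\varrho^p$. By \eqref{pyth} and scaling,
$$
\mathcal A\Phi_\eps=c_p\,\varrho^{p-\alpha}|U|^\alpha,\qquad c_p>0 .
$$
By \eqref{Bbound} and scaling, $|\mathcal B\Phi_\eps|\le C\varrho^{p-\beta}$.

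The function $\mathcal B\Phi_1$ is continuous, and it is positive at the origin, which is the strict minimum point of $\Phi_1$. Hence there is $\kappa\in(0,1)$, independent of $\eps$, such that
$$
\cL\Phi_\eps\geq c\,\eps^{p-\beta}\qquad\text{for }|w|\le\kappa\eps .
$$
If $\kappa\eps<|w|\le1$, then $\varrho$ is comparable to $|w|$, and $\cL\Phi_\eps\geq c|w|^{-q}-C|w|^{p-\beta}$. If $|w|>1$, then $\cL\Phi_\eps\geq-C$. Since $q>\beta-p$, we conclude that
\begin{equation}\label{lyap}
\cL\Phi_\eps\geq c\,|w|^{-q}\one_{|w|>\kappa\eps}+c\,\eps^{p-\beta}\one_{|w|\le\kappa\eps}-C .
\end{equation}

Dynkin's formula holds for $\Phi_\eps$. Indeed, multiply $\Phi_\eps$ by smooth cutoffs $\chi(w/R)$ that increase to one. The products are uniformly $p$-H\"older continuous and have uniformly bounded second derivatives. So their images under $\cL$ converge boundedly to $\cL\Phi_\eps$.

Since $\cL\Phi_1$ is bounded, $\E\Phi_\eps(W_1)\le\E\Phi_1(W_1)\le C$. Hence
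$$
\E\int_0^1\cL\Phi_\eps(W_t)\,\dd t\le C
$$
uniformly in $\eps$. Let $\eps\to0$ in \eqref{lyap} and apply Fatou's lemma. The lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let
$$
F_\eps(w):=\frac{|w_1|^2}{\eps^2+|w|^2},\qquad F:=\lim_{\eps\downarrow0}F_\eps .
$$
For $z\in\mathbb C$, the value $F_\eps(zw)$ is a non-decreasing function of $|z|$. By \eqref{pyth}, it follows that $\mathcal AF_\eps\geq0$. By \eqref{Bbound} with exponent zero and scaling, $|\mathcal BF_\eps|\le C|w|^{-\beta}$.

Let $\mathbb P_k$ be the law of a solution with $X_0=(0,W_0)$ and $W_0=(1/k,0)$. Such a solution exists by the argument in the proof of Theorem \ref{main}, which does not use Assumption \ref{assZ} $(iii)$. Dynkin's formula, H\"older's inequality and Lemma \ref{lemocc} give, for $t\le1$,
$$
\E_kF_\eps(W_t)\geq F_\eps(W_0)-C\,\E_k\int_0^t|W_s|^{-\beta}\dd s\geq F_\eps(W_0)-Ct^{1-\beta/q}.
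$$
Let $\eps\to0$ and note that $F(W_0)=1$. We find $t_0\in(0,1]$, independent of $k$, such that
\begin{equation}\label{bias}
\frac1{t_0}\,\E_k\int_0^{t_0}F(W_t)\,\dd t\geq\frac34 .
\end{equation}

The laws $\mathbb P_k$ are tight, and every limit point $\mathbb P$ is the law of a solution starting from $0$. The function $F$ is bounded and is continuous off the origin. By Lemma \ref{lemocc}, the functional in \eqref{bias} is therefore continuous at $\mathbb P$-almost every path. So \eqref{bias} also holds under $\mathbb P$.

The map $(w_1,w_2)\mapsto(w_2,w_1)$ commutes with $U$ and preserves the law of the four $\beta$-stable components. It transforms $\mathbb P$ into the law $\mathbb P'$ of another solution starting from $0$. It also transforms $F$ into $1-F$ off the origin. Under $\mathbb P'$, the left-hand side of \eqref{bias} is thus at most $1/4$. Hence $\mathbb P\neq\mathbb P'$, and the theorem is proved.
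\end{proof}

\section{Applications}

We first consider the processes studied in \cite{CKP}. Let $\phi_1,\dots,\phi_\ell$ be Bernstein functions, and let $Z$ be the L\'evy process in $\R^d=\R^{d_1}\times\dots\times\R^{d_\ell}$ with exponent $\sum_i\phi_i(|\xi_i|^2)$. Its blocks are independent subordinate Brownian motions. The standing assumption of \cite{CKP} is that, for some $c_0>0$ and $\delta_0\in(0,1]$,
\begin{equation}\label{scaling}
\frac{\phi_i(R)}{\phi_i(r)}\geq c_0\Big(\frac Rr\Big)^{\delta_0},\qquad0<r<R<\infty,\quad i=1,\dots,\ell .
\end{equation}
The same number $\delta_0$ determines the admissible regularity of the coefficient.

\begin{theorem}[Arrays of subordinate Brownian motions]
Assume \eqref{scaling}. Suppose that $A$ and $A^{-1}$ are bounded, and that $A$ is $\gamma$-H\"older continuous in $x$, uniformly in $t$, with $\gamma>1-\delta_0$. Then the conclusions of Theorem \ref{main} hold with $\beta=2\delta_0$. If $\delta_0<1$, the exponent $1-\delta_0$ cannot be lowered within this class of processes.
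\end{theorem}

\begin{proof}
By concavity, we may take every $\alpha_j=2$. To check Assumption \ref{assZ} $(ii)$, let $Q_i$ and $\nu_i$ be the covariance and the L\'evy measure of the $i$-th block. For a unit vector $e\in\R^{d_i}$, put
$$
s_i(\rho):=e\cdot Q_ie+\int_{|z|\le\rho}(e\cdot z)^2\nu_i(\dd z).
$$
Averaging the exponent over $|\xi|\le1/\rho$ gives $\nu_i(|z|>\rho)\le C_1\phi_i(\rho^{-2})$. Hence, for $R>1$,
$$
c_0R^{2\delta_0}\phi_i(\rho^{-2})\le\phi_i(R^2\rho^{-2})\le\tfrac12R^2\rho^{-2}s_i(\rho)+2C_1\phi_i(\rho^{-2}).
$$
Fixing a large $R$ and using \eqref{scaling} again, we get
$$
s_i(\rho)\geq c\rho^2\phi_i(\rho^{-2})\geq c\rho^{2-2\delta_0},\qquad\rho\le1 .
$$
Summing over the blocks verifies the assumption. The last assertion is Theorem \ref{sharp} with $\alpha=2$ and $\beta=2\delta_0$.
\end{proof}

The second application shows that jump noise of any order restores uniqueness for a degenerate diffusion with sufficiently H\"older continuous coefficients.

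\begin{theorem}[Degenerate diffusions with jumps]
Let $B$ be a Brownian motion, and let $S$ be an independent strictly $\beta$-stable process in $\R^d$, $\beta\in(0,2)$, whose L\'evy measure is not supported in a hyperplane. Let $b$, $\sigma$, $\Sigma$ and $\Sigma^{-1}$ be bounded and Borel. Suppose that $b$, $\sigma$ and $\Sigma$ are H\"older continuous in $x$, uniformly in $t$, with positive exponents $\gamma_b$, $\gamma_\sigma$ and $\gamma_\Sigma$, where
$$
\gamma_b>1-\beta,\qquad\gamma_\sigma>1-\frac\beta2 .
$$
Then the conclusions of Theorem \ref{main} hold for
$$
\dd X_t=b(t,X_t)\,\dd t+\sigma(t,X_t)\,\dd B_t+\Sigma(t,X_{t-})\,\dd S_t .
$$
No ellipticity of $\sigma$ is required. For $d\geq4$, the exponent $1-\beta/2$ cannot be lowered, even if $b=0$ and $\Sigma=I$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} to $Z_t=(t,B_t,S_t)$ and $A=(b,\sigma,\Sigma)$. The three groups of components have indices $1$, $2$ and $\beta$. Assumption \ref{assZ} $(ii)$ is provided by $S$ alone, by scaling and non-degeneracy. The last assertion follows from the equation for $W$ in Section \ref{secsharp} with $\alpha=2$, after adding independent coordinates if $d>4$.
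\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} R.~F. Bass and Z.-Q. Chen, Systems of equations driven by stable processes, \emph{Probab. Theory Related Fields} 134 (2006).

\bibitem{BF} C. Berg and G. Forst, \emph{Potential Theory on Locally Compact Abelian Groups}, Springer, 1975.

\bibitem{BRS} V.~I. Bogachev, M. R\"ockner and S.~V. Shaposhnikov, Distances between transition probabilities of diffusions and applications to nonlinear Fokker--Planck--Kolmogorov equations, \emph{J. Funct. Anal.} 271 (2016).

\bibitem{Cha} J. Chaker, The martingale problem for a class of nonlocal operators of diagonal type, \emph{Math. Nachr.} 292 (2019).

\bibitem{CZZ} Z.-Q. Chen, X. Zhang and G. Zhao, Supercritical SDEs driven by multiplicative stable-like L\'evy processes, \emph{Trans. Amer. Math. Soc.} 374 (2021).

\bibitem{CKP} J.-H. Choi, J. Kang and D. Park, A regularity theory for parabolic equations with anisotropic non-local operators in $L_q(L_p)$ spaces, arXiv preprint, 2023.

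\bibitem{CKP26} J.-H. Choi, J. Kang and D. Park, Stable-like operators related to Bernstein functions in weighted Lebesgue spaces: boundedness, regularity, embedding, and martingale problem, arXiv:2611.29391.

\bibitem{DF} A. Debussche and N. Fournier, Existence of densities for stable-like driven SDE's with H\"older continuous coefficients, \emph{J. Funct. Anal.} 264 (2013).

\bibitem{DJK} H. Dong, P. Jung and D. Kim, Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients, arXiv:2611.31039.

\bibitem{DR} H. Dong and J. Ryu, $L_p$-estimates for nonlocal equations with general L\'evy measures, arXiv:2512.24704.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{FJR} M. Friesen, P. Jin and B. R\"udiger, Existence of densities for stochastic differential equations driven by L\'evy processes with anisotropic jumps, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).

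\bibitem{GMS} N. Guillen, C. Mou and A. \'Swi\k{e}ch, Coupling L\'evy measures and comparison principles for viscosity solutions, \emph{Trans. Amer. Math. Soc.} 372 (2019).

\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u, Mutual information and minimum mean-square error in Gaussian channels, \emph{IEEE Trans. Inform. Theory} 51 (2005).

\bibitem{JS} J. Jacod and A.~N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{JO} A. Johansson and A. \"Oberg, Square summability of variations of $g$-functions and uniqueness of $g$-measures, \emph{Math. Res. Lett.} 10 (2003).

\bibitem{KKK} M. Kassmann, K.-Y. Kim and T. Kumagai, Heat kernel bounds for nonlocal operators with singular kernels, \emph{J. Math. Pures Appl.} 164 (2022); arXiv:1910.04242.

\bibitem{KKR} T. Kulczycki, A. Kulik and M. Ryznar, On weak solution of SDE driven by inhomogeneous singular L\'evy noise, \emph{Trans. Amer. Math. Soc.} 375 (2022).

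\bibitem{KR} T. Kulczycki and M. Ryznar, Semigroup properties of solutions of SDEs driven by L\'evy processes with independent coordinates, \emph{Stochastic Process. Appl.} 130 (2020).

\bibitem{Kur} T.~G. Kurtz, Equivalence of stochastic equations and martingale problems, in \emph{Stochastic Analysis 2010}, Springer, 2011.

\bibitem{LL} C. Le Bris and P.-L. Lions, Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients, \emph{Comm. Partial Differential Equations} 33 (2008).

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{TTW} H. Tanaka, M. Tsuchiya and S. Watanabe, Perturbation of drift-type for L\'evy processes, \emph{J. Math. Kyoto Univ.} 14 (1974).

\end{thebibliography}

\end{document}
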